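\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qint}[1]{[#1]_q}

\title[Coefficients of $q$-reals: a short proof of dominance]
{Coefficients of $q$-real numbers:\\ a short proof of golden dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q$-deformation $[x]_q$ of a real number $x\geq0$ is a power series with integer coefficients.
Etingof and Ovsienko proved, by embedding families of signed trees into a universal family,
that on the interval $(1,2)$ every coefficient of $[x]_q$ is largest in absolute value at the golden ratio.
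We give a short proof of their theorem.
Using Jouteur's $q$-analogue of $x\mapsto1/x$, we attach to each digit of the regular continued fraction
an equation of the same shape as the quadratic equation of the $q$-deformed golden ratio.
The theorem then follows from the triangle inequality.
The argument also determines all cases of equality in degrees $N\geq4$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

Morier-Genoud and Ovsienko~\cite{MGO-rationals,MGO-reals} extended the $q$-integers
$\qint{n}=(1-q^n)/(1-q)$ to rational and real numbers.
Their definition rests on two facts, which are the only results we use without proof.
First, there is a unique map $x\mapsto[x]_q$ from $\Q\cup\{\infty\}$ to $\Q(q)\cup\{\infty\}$ such that
\begin{equation}
\label{SLEq}
[0]_q=0,
\qquad
[x+1]_q=q[x]_q+1,
\qquad
\left[-\frac1x\right]_q=-\frac{1}{q[x]_q};
\end{equation}
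see~\cite{MGO-rationals,LMG} or the survey~\cite{MGOsur}.
Second, if rationals $x_m$ converge to an irrational $x>1$, then each Taylor coefficient of $[x_m]_q$
is eventually constant in~$m$, and its eventual value depends only on~$x$ \cite[Theorem~1]{MGO-reals}.
These values define the series $[x]_q$.
The rule $[x+1]_q=q[x]_q+1$ passes to the limit, and is used to define $[x]_q$ for irrational $x<1$.
For $x\geq0$ we write
$$
[x]_q=\varkappa_0(x)+\varkappa_1(x)\,q+\varkappa_2(x)\,q^2+\cdots.
$$

The golden ratio $\varphi=\frac{1+\sqrt5}{2}$ gives the series
$$
[\varphi]_q=1+q^2-q^3+2q^4-4q^5+8q^6-17q^7+37q^8-\cdots,
$$
whose radius of convergence is $\frac{3-\sqrt5}{2}$.
Leclere, Morier-Genoud, Ovsienko and Veselov~\cite{LMOV} conjectured, by analogy with Hurwitz's theorem,
that no $x>0$ gives a smaller radius.
This was established for metallic numbers in~\cite{Ren} and for rationals in~\cite{EGMS},
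and the weaker bound $2-\sqrt3$ was obtained for all $x$ in~\cite{Etingof}.
Etingof and Ovsienko then proved the conjectured bound in general.

\begin{theorem}[{\cite[Theorem~1.1]{EO}}]
\label{RadThm}
If $x>0$, then the series $[x]_q$ converges in the disk $|q|<\frac{3-\sqrt5}{2}$.
\end{theorem}

They deduced it from the following dominance property, which is the main theorem of~\cite{EO}.

\begin{theorem}[{\cite[Theorem~1.2]{EO}}]
\label{DomThm}
The inequality
$$
|\varkappa_N(x)|\leq|\varkappa_N(\varphi)|
$$
holds for all real $x\in(1,2)$ and all $N\geq2$.
\end{theorem}

The goal of this note is to give a simpler proof of Theorem~\ref{DomThm}.

The proof in~\cite{EO}, the only one we know of, is an induction along the negative continued fraction of~$x$.
There the digit~$2$ cannot be treated on its own, so two induction steps are needed:
one for a digit $n>2$, and one for a block $2,\ldots,2,n$.
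Each step first exploits cancellations between terms of opposite signs,
and then injects the surviving terms into a class of trees counted by the golden series.

We keep from~\cite{EO} the normalization $[x]_q=1+q^2W$, the comparison series~$D$,
and the plan of prepending digits.
What we change is the induction step, which becomes a single digit of the \emph{regular} continued fraction.
This step has determinant~$-1$, so it lies outside the modular group.
Its $q$-analogue is provided by an involution due to Jouteur~\cite{Jou} (see also the related map of Thomas~\cite{Tho}),
whose two relevant properties we verify directly.
Our observation is that the resulting equation can be compared term by term with the equation of~$D$,
by Cauchy's classical method of majorants.
One estimate covers all digits, and no blocks, cancellations or trees are needed.
We do not recover the explicit tree model of~\cite{EO}, which is of independent interest.

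The paper is organized as follows.
In Section~\ref{DefSec}, we derive from~\eqref{SLEq} the formula for $[x]_q$ that we need.
In Section~\ref{ProofSec}, we prove both theorems.
Section~\ref{LastSec} is a complement, in which we read off from the proof all maximizers of $|\varkappa_N|$ for $N\geq4$.

%%%%%%%%%%%%%%%%
\section{An explicit formula via regular continued fractions}\label{DefSec}
%%%%%%%%%%%%%%%%

Every $x\in(1,2)$ has a regular continued fraction expansion
$$
x=[1;a_1,a_2,\ldots]=1+\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}
$$
with integer digits $a_i\geq1$.
A rational $x$ has two such expansions, whose lengths differ by one.
We always choose the one of the form $[1;a_1,\ldots,a_{2m}]$.

\subsection{\texorpdfstring{$q$}{q}-rationals}

For an integer $a\geq1$ and $W\in\Z[[q]]$, put
\begin{equation}
\label{GEq}
G_a(W):=\frac{q^{a-1}\,(1-qW+q^2W)}{1+q^2\qint{a-1}+q^{a+2}W}.
\end{equation}
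The denominator has constant term~$1$, so $G_a$ maps $\Z[[q]]$ to itself.
The next lemma is a version of the matrix formula in~\cite[Section~2.2]{Jou}, written in our normalization.

\begin{lemma}
\label{CFLem}
If $x=[1;a_1,\ldots,a_{2m}]$, then
$$
[x]_q=1+q^2\,G_{a_1}G_{a_2}\cdots G_{a_{2m}}(0).
$$
\end{lemma}

\begin{proof}
Let the matrices
$$
T=\begin{pmatrix}q&1\\0&1\end{pmatrix},
\qquad
L=\begin{pmatrix}q&0\\q&1\end{pmatrix},
\qquad
J=\begin{pmatrix}q-1&1\\q&1-q\end{pmatrix}
$$
act on $\Q(q)\cup\{\infty\}$ by linear-fractional transformations; $J$ is Jouteur's involution.
Since $\frac{y}{y+1}=1-\frac1{y+1}$, the rules~\eqref{SLEq} give, for rational $y\geq0$,
$$
[y+1]_q=T([y]_q),
\qquad
\left[\frac{y}{y+1}\right]_q=1-\frac{1}{q[y]_q+1}=L([y]_q).
$$
The map $y\mapsto\frac{y}{y+1}$ adds $1$ to $1/y$.
Hence $L^aT^b$ sends $[y]_q$ to the $q$-deformation of $1/\bigl(a+\frac{1}{b+y}\bigr)$, and
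$$
[x]_q=T\,L^{a_1}T^{a_2}\cdots L^{a_{2m-1}}T^{a_{2m}}(0).
$$
Multiplying matrices, we find
$$
J^2=(1-q+q^2)\,\mathrm{Id},
\qquad
JT=\begin{pmatrix}q^2-q&q\\q^2&1\end{pmatrix}=LJ.
$$
Thus $L^a=JT^aJ$ as transformations, and $[x]_q=T\,(JT^{a_1})(JT^{a_2})\cdots(JT^{a_{2m}})(0)$.
Finally,
$$
JT^a=
J\begin{pmatrix}q^a&\qint{a}\\0&1\end{pmatrix}
=\begin{pmatrix}q^a(q-1)&q^a\\q^{a+1}&1+q^2\qint{a-1}\end{pmatrix},
$$
so that $JT^a(qW)=q\,G_a(W)$. As $T(qW)=1+q^2W$, the lemma follows.
\end{proof}

\begin{example}
For $\frac32=[1;1,1]$ we have $G_1(0)=1$ and $G_1(1)=\frac{1-q+q^2}{1+q^3}=\frac1{1+q}$.
This gives the familiar value $\left[\frac32\right]_q=\frac{1+q+q^2}{1+q}$.
\end{example}

\subsection{The golden ratio and the series \texorpdfstring{$D$}{D}}

Following~\cite{EO}, we use the power series $D=\sum_{n\geq0}d_nq^n$ determined by
\begin{equation}
\label{DEq}
D=1+qD+q^2D+q^3D^2.
\end{equation}
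In terms of coefficients, $d_0=d_1=1$ and
\begin{equation}
\label{dEq}
d_n=d_{n-1}+d_{n-2}+\sum_{i+j=n-3}d_id_j,
\qquad n\geq2,
\end{equation}
so all the $d_n$ are positive integers.
Their relation to $[\varphi]_q$ goes back to~\cite{MGO-reals}; here is a direct proof.

\begin{lemma}
\label{GoldLem}
For all $W\in\Z[[q]]$ and $k\geq0$, we have $G_1^k(W)\equiv D(-q)\pmod{q^k}$.
Consequently, $[\varphi]_q=1+q^2D(-q)$.
\end{lemma}

\begin{proof}
Replacing $q$ by $-q$ in~\eqref{DEq} shows that $D(-q)$ is a fixed point of
$$
G_1(W)=\frac{1-qW+q^2W}{1+q^3W}.
$$
Moreover, $G_1(W)$ modulo $q^{k+1}$ depends only on $W$ modulo~$q^k$.
The congruence follows by induction on~$k$.
For the second statement, apply Lemma~\ref{CFLem} with $a_1=\cdots=a_{2m}=1$ and let $m\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{ProofSec}
%%%%%%%%%%%%%%%%

We denote by $[q^n]F$ the coefficient of $q^n$ in a series~$F$.
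We say that $W=\sum w_nq^n$ is \emph{dominated} by $D$ if $|w_n|\leq d_n$ for all~$n\geq0$.

\subsection{The estimate for one digit}

\begin{lemma}
\label{KeyLem}
If $W\in\Z[[q]]$ is dominated by $D$, then so is $G_a(W)$, for every $a\geq1$.
\end{lemma}

\begin{proof}
Put $H=G_a(W)=\sum h_nq^n$. Clearing the denominator in~\eqref{GEq}, we obtain
\begin{equation}
\label{HEq}
H=q^{a-1}\bigl(1-qW+q^2W-q^3WH\bigr)-q^2\qint{a-1}H.
\end{equation}
Let $n\geq0$, and assume that $|h_j|\leq d_j$ for all $j<n$.
No other coefficients of $H$ enter the coefficient of $q^n$ on the right of~\eqref{HEq}.
The triangle inequality therefore gives
\begin{equation}
\label{BoundEq}
\begin{aligned}
|h_n|
&\leq[q^n]\Bigl(q^{a-1}\bigl(1+qD+q^2D+q^3D^2\bigr)+q^2\qint{a-1}D\Bigr)\\
&=[q^n]\Bigl(q^{a-1}D+q^2\qint{a-1}D\Bigr)\\
&=[q^n]\Bigl(D-\qint{a-1}\,(1-q-q^2)D\Bigr)\\
&=d_n-[q^n]\Bigl(\qint{a-1}\,(1+q^3D^2)\Bigr).
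\end{aligned}
\end{equation}
Here the first and third equalities use~\eqref{DEq}, and the second uses $q^{a-1}=1-(1-q)\qint{a-1}$.
The series $\qint{a-1}(1+q^3D^2)$ has nonnegative coefficients, so $|h_n|\leq d_n$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{DomThm}]
Let $x=[1;a_1,\ldots,a_{2m}]$ be rational.
The zero series is dominated by~$D$, and hence, by Lemma~\ref{KeyLem}, so is $G_{a_1}\cdots G_{a_{2m}}(0)$.
By Lemmas~\ref{CFLem} and~\ref{GoldLem}, this means that
$$
|\varkappa_N(x)|\leq d_{N-2}=|\varkappa_N(\varphi)|,
\qquad N\geq2.
$$
If $x$ is irrational, then by definition $\varkappa_N(x)=\varkappa_N([1;a_1,\ldots,a_{2m}])$ for large~$m$,
so the same bound holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RadThm}]
Solving~\eqref{DEq}, we get
$$
2q^3D=1-q-q^2-\sqrt{(1-3q+q^2)(1+q+q^2)}.
$$
The polynomial under the root has no zeros in the disk $|q|<\frac{3-\sqrt5}{2}$, so $D$ converges there.
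By Theorem~\ref{DomThm}, so does $[x]_q$ for $1<x<2$, and $[1]_q=1$.
Since $[x+1]_q=q[x]_q+1$, the radius of convergence depends only on $x$ modulo~$\Z$.
\end{proof}

\begin{example}[The silver ratio]
Let $S$ be defined by $[\sqrt2]_q=1+q^2S$.
Since $\sqrt2=[1;2,2,\ldots]$, the argument of Lemma~\ref{GoldLem} shows that $S$ is the fixed point of~$G_2$.
Equation~\eqref{HEq} becomes
$$
S=q-2q^2S+q^3S-q^4S^2.
$$
In~\cite[Section~5]{EO}, this equation is obtained by dividing the equation of the block $2,4$ by $1+q$,
and it is used to simplify the tree model in this special case.
One may view~\eqref{HEq} as extending that simplification to arbitrary sequences of digits.
\end{example}

%%%%%%%%%%%%%%%%
\section{All maximizers of \texorpdfstring{$|\varkappa_N|$ on $(1,2)$}{the coefficients on (1,2)}}\label{LastSec}
%%%%%%%%%%%%%%%%

Let $F_1=F_2=1,\ F_3=2,\ldots$ be the Fibonacci numbers.
By~\cite[Corollary~6.3]{EO}, the maximum of $|\varkappa_N|$ is attained not only at $\varphi$,
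but also at the smaller of the quotients $F_{N+1}/F_N$ and $F_{N+2}/F_{N+1}$.
The last line of~\eqref{BoundEq} allows us to find the whole set of maximizers.

\begin{proposition}
\label{MaxProp}
Let $N\geq4$ and $1<x<2$.
Then $|\varkappa_N(x)|=|\varkappa_N(\varphi)|$ if and only if $x$ lies between
$F_{N+1}/F_N$ and $F_{N+2}/F_{N+1}$, the smaller endpoint being included and the larger one excluded.
\end{proposition}

\begin{proof}
Let $H=G_{a_1}\cdots G_{a_k}(0)$, with $k\geq0$ of either parity, and let $n\geq2$. We claim that
\begin{equation}
\label{ClaimEq}
|h_n|=d_n
\quad\Longleftrightarrow\quad
k\geq n+1\ \text{ and }\ a_1=\cdots=a_{n+1}=1.
\end{equation}
The implication from right to left follows from Lemma~\ref{GoldLem}.
We prove the converse by induction on~$n$.
If $|h_n|=d_n$, then $H\neq0$, so $k\geq1$ and $H=G_{a_1}(W)$ with $W=G_{a_2}\cdots G_{a_k}(0)$.
Both $H$ and $W$ are dominated by~$D$.

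Let $n=2$, so that $|h_2|=2$.
If $a_1\geq2$, then $H\equiv q^{a_1-1}(1-qW)\pmod{q^3}$, which gives $|h_2|\leq1$.
Hence $a_1=1$ and $h_2=w_0-w_1$.
As $|w_0|,|w_1|\leq1$, both $w_0$ and $w_1$ are nonzero.
For $a\geq2$ all values of $G_a$ have zero constant term, so $w_0\neq0$ forces $k\geq2$ and $a_2=1$.
Then $-w_1$ is the constant term of $G_{a_3}\cdots G_{a_k}(0)$, so likewise $k\geq3$ and $a_3=1$.

Let $n\geq3$. If $a_1\geq2$, then the term subtracted from $d_n$ in~\eqref{BoundEq} is positive.
Hence $a_1=1$, and~\eqref{HEq} reads
$$
h_n=-w_{n-1}+w_{n-2}-\sum_{i+j=n-3}w_ih_j.
$$
Comparing with~\eqref{dEq} term by term, we see that $|w_{n-1}|=d_{n-1}$.
The induction hypothesis, applied to $W$, completes the proof of~\eqref{ClaimEq}.

Now take $n=N-2$ and use Lemma~\ref{CFLem}, replacing an irrational $x$ by a long convergent.
We find that $x$ is a maximizer exactly when its expansion begins with $a_1=\cdots=a_{N-1}=1$.
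Equivalently, $x=[1;1,\ldots,1,1+t]$, with $N-1$ entries after the semicolon, where $t=[0;a_N,a_{N+1},\ldots]$.
By our parity convention, $t$ ranges over $[0,1)$ for odd $N$ and over $(0,1]$ for even~$N$.
The map $t\mapsto x$ is increasing in the first case and decreasing in the second.
It sends $0$ to $F_{N+1}/F_N$ and $1$ to $F_{N+2}/F_{N+1}$, and the proposition follows.
\end{proof}

For $N=4,5,6,7$, the sets of maximizers are
$\bigl[\frac85,\frac53\bigr)$, $\bigl[\frac85,\frac{13}8\bigr)$,
$\bigl[\frac{21}{13},\frac{13}8\bigr)$ and $\bigl[\frac{21}{13},\frac{34}{21}\bigr)$,
in agreement with the graphs in~\cite[Section~6]{EO}.

\end{document}
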